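\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[A sharp threshold for inverse mean curvature flows]{Expansion of surfaces with Willmore energy at most $6\pi$ by powers of the inverse mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a closed, strictly mean convex surface in Euclidean or hyperbolic $3$-space expand with speed $H^{-p}$, $p\ge1$. We show that the flow stays smooth and embedded until it reaches infinity, and converges after rescaling, whenever $\int(\frac14H^2+K_N)_+\le 6\pi$, where $K_N$ is the ambient curvature. In $\R^3$ this integral is the Willmore energy. No convexity, starshapedness or pointwise pinching is required. The constant $6\pi$ is optimal in both spaces and for every $p\geq 1$, including the inverse mean curvature flow. The proof rests on a stability inequality of Barbosa--do Carmo type for surfaces which need not be minimal.
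\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be $\R^3$ or $\Hy^3$, with sectional curvature $K_N=0$ or $K_N=-1$, and let $M$ be a closed, connected, oriented surface. This paper is about families of immersions $x\colon[0,T)\times M\to N$ satisfying
\begin{equation}\label{flow}
\dot x=\frac1{H^p}\,\nu,\qquad 1\le p<\infty,
\end{equation}
where $H=\kappa_1+\kappa_2>0$ is the mean curvature of $M_t=x(t,M)$ with respect to the unit normal $\nu$. For $p>1$, Kr\"oner and Scheuer \cite{KS} proved convergence under a pointwise pinching condition with a small constant depending on $p$. We replace it by an integral condition and find the optimal constant. Set
\[
\W(M_t)=\int_{M_t}\Big(\frac14H^2+K_N\Big)_+ .
\]
Geodesic spheres have $\W=4\pi$.

\begin{ass}\label{ass}
The initial surface $M_0$ is smooth and immersed, with $H>0$ and $\W(M_0)\le6\pi$.
\end{ass}

\begin{thm}\label{main}
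Let $p\ge1$ and let $M_0$ satisfy Assumption \ref{ass}. Let $M_t$, $0\le t<T^*$, be the maximal smooth solution of \eqref{flow}. Then:
\begin{enumerate}
\item[(i)] The $M_t$ are embedded spheres and foliate the whole exterior of $M_0$. The time $T^*$ is finite if and only if $K_N=0$ and $p>1$. For $t$ close to $T^*$, $M_t$ is the graph of a function $u(t,\cdot)$ over $\Sp^2$ in geodesic polar coordinates.
\item[(ii)] If $K_N=0$, there are a point $Q$ and a spherical solution of radius $\Theta(t)$, with $\Theta\to\infty$ as $t\to T^*$, such that in polar coordinates around $Q$
\[
\|u-\Theta\|_{C^k(\Sp^2)}\le c_k\,\Theta^{-2p}\qquad\forall k\in\mathbb N.
\]
\item[(iii)] If $K_N=-1$, there is $u_\infty\in C^\infty(\Sp^2)$ such that
\[
\|u-2^{-p}t-u_\infty\|_{C^k(\Sp^2)}+\max_{M_t}|\kappa_i-1|\le c_k\,e^{-2^{1-p}t}\qquad\forall k\in\mathbb N.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
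For every $\ep>0$ there is a smooth embedded sphere $M_0\subset N$ with $H>0$ and $\W(M_0)<6\pi+\ep$ which has the following property. For every $p\ge1$, the maximal solution of \eqref{flow} stays in a compact set, $T^*<\infty$, and $\liminf_{t\to T^*}\min_{M_t}H=0$.
\end{thm}

Theorem \ref{main} comes from a continuation criterion which holds for all initial surfaces. Let $K=K_N+\kappa_1\kappa_2$ be the Gauss curvature of $M_t$ and $K_-=\max(-K,0)$.

\begin{thm}\label{crit}
Let $p\geq 1$. Suppose that a solution of \eqref{flow} on $[0,T)$, $T<\infty$, stays in a compact subset of $N$ and that
\[
\limsup_{t\to T}\int_{M_t}K_-<2\pi .
\]
Then it extends smoothly beyond $T$.
\end{thm}

\begin{rem}
(i) Let $\Ao$ be the traceless Weingarten operator. If $H>0$ and
\[
\|\Ao\|^2\le\tfrac16(H^2+4K_N),
\]
then \eqref{gb} below gives $\W\le4\pi+\frac13\W$, so Assumption \ref{ass} holds. Hence, for surfaces moving by powers of $H$, one may take $c_0=\frac16$ in both pinching conditions of \cite{KS}, whatever $p$ is. In $\R^3$ this allows $\kappa_2/\kappa_1\le2+\sqrt3$. The rate in Theorem \ref{main}(ii) improves the rate $\Theta^{-p/2}$ of \cite{KS}.

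(ii) Assumption \ref{ass} does not imply starshapedness, see Remark \ref{nonstar}.

(iii) The proofs show that surfaces satisfying Assumption \ref{ass} are outward minimizing, and that $6\pi$ is optimal for this statement too. The constant $2\pi$ in Theorem \ref{crit} is optimal by Theorem \ref{sharp} and Lemma \ref{energy}.

(iv) For $K_N=-1$ one cannot expect $u_\infty$ to be constant, cf.\ \cite{HW}.

(v) In contrast to \cite{KS}, we treat only surfaces and only powers of $H$. We do not know the optimal threshold in higher dimensions.
\end{rem}

For $p=1$ and starshaped, mean convex initial data, convergence is due to Gerhardt \cite{Ge90} and Urbas \cite{Ur} in Euclidean space and to Gerhardt \cite{Ge11} in hyperbolic space. These theorems were extended to $p<1$ in \cite{Ge14,Sch}. For $p>1$ the last two papers need a curvature function which vanishes on the boundary of the positive cone, and this excludes $H$. Kr\"oner and Scheuer \cite{KS} removed that restriction for pinched hypersurfaces, and showed that \eqref{flow} can destroy convexity when $p>1$. By Theorem \ref{crit}, this loss is harmless as long as the total negative curvature stays away from $2\pi$.

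Without starshapedness, singularities occur already for $p=1$. The weak flow of Huisken and Ilmanen \cite{HI01} jumps over them and becomes smooth for large times \cite{HI08,Ha24}. Harvie \cite{Ha23} obtained global smooth solutions for a class of rotationally symmetric, non-starshaped hypersurfaces. We are not aware of an earlier criterion in terms of the Willmore energy, even for $p=1$. In form, Theorem \ref{main} resembles the $8\pi$ theorem of Kuwert and Sch\"atzle for the Willmore flow \cite{KuS}.

The number $6\pi$ arises as follows. The speed can blow up only where the surface looks like a minimal surface that is not strictly stable. By Barbosa and do Carmo \cite{BC76,BC80}, such a piece should carry total curvature at least $2\pi$. The Gauss--Bonnet theorem adds $4\pi$. Finally, Geroch's computation \cite{Ger} for $p=1$ extends to show that $\W$ is nonincreasing for every $p$. The main new ingredient is Theorem \ref{stab}, a version of the Barbosa--do Carmo theorem for arbitrary closed surfaces, with no minimality and no topological hypothesis. It takes the place of starshapedness in a Stampacchia iteration modelled on \cite{HI08}.

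Sections \ref{not} and \ref{ev} contain preliminaries and evolution equations, and Section \ref{cex} contains the counterexample. The stability inequality is proved in Section \ref{st} and applied in Section \ref{cur}. Sections \ref{ec} and \ref{hc} treat the asymptotics in the two ambient spaces.

\section{Notation and preliminaries}\label{not}

We write $A=(h^i_j)$ for the Weingarten operator and $\nabla$, $\Delta$ for the operators of the induced metric. Integrals are taken with respect to the induced measure. The constant $c$ may change from line to line. Whenever Euclidean notions are applied in $\Hy^3$, they refer to the Poincar\'e ball.

Put $w=\frac14H^2+K_N$. Then $w=K+\frac12\|\Ao\|^2$, and hence
\begin{equation}\label{gb}
\int_Mw=2\pi\chi(M)+\frac12\int_M\|\Ao\|^2 .
\end{equation}

\begin{lemma}\label{energy}
Let $M$ be immersed in $N$.
\begin{enumerate}
\item[(i)] If $\W(M)<8\pi$, then $M$ is embedded.
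\item[(ii)] If $\W(M)\le6\pi$, then $M$ is a sphere. Every sphere satisfies $\int_MK_-\le\W(M)-4\pi$.
\item[(iii)] If $M$ lies in a compact set $C$, then $|M|\le c(C)\,\W(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side of \eqref{gb} is conformally invariant, so the Euclidean Willmore energy of $M$ is at most $\W(M)$. This energy is at least $8\pi$ if $M$ is not embedded \cite{LY}. It is at least $2\pi^2>6\pi$ if $M$ is embedded of positive genus \cite{MN}. On a sphere, $\int K_-=\int K_+-4\pi$, and $K_+\le w_+$. Part (iii) follows from the Euclidean identity $2|M|=\int H\langle x,\nu\rangle$ and the Cauchy--Schwarz inequality.
\end{proof}

In polar coordinates the metric of $N$ is $dr^2+\vt(r)^2\sigma$, with $\vt=r$ or $\vt=\sinh r$. Let $D$ be the connection of the round metric $\sigma$, which is also used to raise indices in the next formula. For the graph of $u\colon\Sp^2\to(0,\infty)$ put $v=(1+\vt^{-2}|Du|^2)^{1/2}$. Then
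\begin{equation}\label{graph}
h^i_j=\frac{\vt'}{v\vt}\delta^i_j+\frac{\vt'}{v^3\vt^3}u^iu_j-\frac1{v\vt^2}\Big(\sigma^{ik}-\frac{u^iu^k}{v^2\vt^2}\Big)u_{kj},
\end{equation}
and \eqref{flow} becomes $\partial_tu=vH^{-p}$. The radius of a spherical solution satisfies $\dot\Theta=(\vt/2\vt')^p(\Theta)$.

The following local estimates are standard.

\begin{lemma}\label{local}
Consider smooth graphs of functions $u$ over a disc, in coordinates in which the ambient metric, its inverse and its derivatives are bounded. Suppose $|u|+|Du|+|H|\le\Lambda$.
\begin{enumerate}
\item[(i)] On smaller discs, $u$ is bounded in $W^{2,q}$ for every $q<\infty$.
\item[(ii)] If the graphs move by \eqref{flow} on a time interval and $H\ge\Lambda^{-1}$, then all derivatives of $u$ are bounded on smaller backward parabolic cylinders.
\end{enumerate}
The bounds depend only on $\Lambda$, $p$, the order of the estimate, the bounds for the metric and the sizes of the domains.
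\end{lemma}

\begin{proof}
Part (i) follows from \cite[Thms.~13.1 and 9.11]{GT}. In (ii), by \eqref{evH} below, $H$ solves in the graph coordinates a uniformly parabolic equation in divergence form. By (i), its lower order coefficients and right side are bounded in $L^\infty_tL^q_y$ for every $q$. Thus $H$ is uniformly H\"older continuous \cite[Thm.~III.10.1]{LSU}. Elliptic Schauder theory bounds $u(t,\cdot)$ in $C^{2,\alpha}$. As $\partial_tu$ is bounded, interpolation shows that $D^2u$ is H\"older continuous in time as well. Parabolic Schauder theory gives the rest.
\end{proof}

If the $M_t$ are embedded, then $\nu$ is the outer normal and the enclosed open sets $\Omega_t$ increase strictly. The next lemma is an instance of the reflection method of Chow and Gulliver \cite{CG}; see \cite{Ha24,BEM} for hyperbolic space. We include the short proof.

\begin{lemma}\label{refl}
Suppose that a maximal solution of \eqref{flow} consists of embedded surfaces. If it stays in a compact set, then $T^*<\infty$. Otherwise it foliates the exterior of $M_0$, and for $t$ close to $T^*$ it consists of radial graphs with
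\begin{equation}\label{osc}
|Du|\le c,\qquad|u-\Theta|\le c,
\end{equation}
where $\Theta$ is a spherical solution with $\Theta\to\infty$ as $t\to T^*$.
\end{lemma}

\begin{proof}
The first claim follows by comparison with a spherical solution starting inside $\Omega_0$.

Let $\Omega_0\subset B_{r_0}$, a ball centred at the origin. Let $P$ be a totally geodesic plane disjoint from $\bar B_{r_0}$, let $P^+$ be the open half-space not containing $B_{r_0}$, and let $R$ be the reflection in $P$. For $0<\theta<1$ we claim that
\[
R\big(\bar\Omega_{\theta t}\cap\bar P^+\big)\subset\Omega_t\qquad\forall\, 0<t<T^*.
\]
For small $t$ the left side is empty. At a first time $t_1$ of failure, the reflected surface $R(M_{\theta t_1})$ touches $M_{t_1}$ from the inside at a point $Rx$ with $x\in P^+$. Hence $H(x)\ge H(Rx)$. At this point $R(M_{\theta t})$ moves with speed $\theta H(x)^{-p}<H(Rx)^{-p}$, so the inclusion fails slightly before $t_1$. This is a contradiction.

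Let $\theta\to1$ and take for $P$ the bisector of two points. It follows that if $x\in\bar\Omega_t$, and $y$ is strictly closer than $x$ to every point of $\bar B_{r_0}$, then $y\in\Omega_t$. By the law of cosines, $x=(r,\xi)$ and $y=(s,\eta)$ with $s<r$ have this property if
\[
2\vt\big(\tfrac{r-s}2\big)\,\vt\big(\tfrac{r+s}2-r_0\big)>\vt(r_0)\vt(s)|\xi-\eta| .
\]
As $\vt$ is log-concave, this holds if $r\ge4r_0$ and $r-s>\vt(2r_0)|\xi-\eta|$. So once $M_t$ contains a sufficiently distant point, it is a radial graph with $|Du|\le\vt(2r_0)$. If the flow leaves every compact set, then $\min u\to\infty$ and the $M_t$ foliate the exterior of $M_0$.

Let $\tau(r)$ be a primitive of $(2\vt'/\vt)^p$. By the maximum principle, $\tau(\min u)-t$ is nondecreasing and $\tau(\max u)-t$ is nonincreasing. Choose a constant $c_*$ lying between them for all $t$, and define $\Theta$ by $\tau(\Theta)=t+c_*$. Then $\min u\le\Theta\le\max u$, which gives \eqref{osc}.
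\end{proof}

\section{Evolution equations}\label{ev}

We abbreviate
\[
S=H^{-p},\qquad\Phi'=pH^{-p-1},\qquad V=\|A\|^2+2K_N,\qquad\Lc=\partial_t-\Phi'\Delta .
\]
The following equations are well known, cf.\ \cite[Sec.~3]{KS}.

\begin{lemma}
Along \eqref{flow} we have $\partial_t\sqrt{\det g}=HS\sqrt{\det g}$ and
\begin{equation}\label{evH}
\dot H=-\Delta S-VS,\qquad\Lc S=\Phi'VS .
\end{equation}
On radial graphs, the function $u$ and the support function $\bar u=\vt(u)/v$ satisfy
\begin{equation}\label{evu}
\Lc u=\frac{p+1}vS-\Phi'\frac{\vt'}{\vt}\big(2-|\nabla u|^2\big),\qquad
\Lc\bar u=\Phi'\|A\|^2\bar u-(p-1)\vt'S .
\end{equation}
\end{lemma}

Since $V\ge\frac12H^2+2K_N$, the maximum principle gives
\begin{equation}\label{Hmax}
H\le\max\Big(2,\max_{M_0}H\Big).
\end{equation}

\begin{lemma}\label{mono}
The energy $\W(M_t)$ is nonincreasing. Unless $M_0$ is a geodesic sphere, $\W(M_t)<\W(M_0)$ for $t>0$.
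\end{lemma}

\begin{proof}
Let $\eta$ be a smooth convex function vanishing on $(-\infty,0]$, so that $\eta'\geq 0$ and $\eta(w)\le w\eta'(w)$. The function $G(H)=\eta(w)$ is convex in $H$. Since $V=\|\Ao\|^2+2w$, equation \eqref{evH} yields
\begin{align*}
\frac d{dt}\int\eta(w)&=-\int G''\Phi'|\nabla H|^2-\int HS\Big(\frac12\eta'\|\Ao\|^2+w\eta'-\eta\Big)\\
&\le-\frac12\int\eta'(w)HS\|\Ao\|^2 .
\end{align*}
Let $\eta'$ increase to the indicator function of $(0,\infty)$. Then
\[
\W(M_{t_2})-\W(M_{t_1})\le-\frac12\int_{t_1}^{t_2}\!\!\int_{\{w>0\}}HS\|\Ao\|^2\,dt .
\]
If $\W(M_t)=\W(M_0)$ for some $t>0$, then $\Ao=0$ on the open set $\{w>0\}\subset M_0$. This set contains the points farthest from the origin. By the Codazzi equations $H$ is locally constant on it, so its components are closed. Thus $M_0$ is totally umbilic.
\end{proof}

\section{A counterexample above the threshold}\label{cex}

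Let $(\rho,z)$ be cylindrical coordinates in $\R^3$. For $z_0<z_1$ let $\Sigma(z_0,z_1)$ be the piece $\{\rho=\cosh z,\ z_0\le z\le z_1\}$ of the catenoid, closed up by the two spherical caps tangent to it along its boundary circles. This is an embedded $C^{1,1}$ sphere with $H\ge0$. On the catenoid the vertical component of $\nu$ is $-\tanh z$. The energy of a cap is the area of its Gauss image, so
\begin{equation}\label{Wcat}
\W\big(\Sigma(z_0,z_1)\big)=4\pi+2\pi(\tanh z_1-\tanh z_0).
\end{equation}
We use that a closed $C^{1,1}$ surface in $\R^3$ with $H\ge0$ is a limit, in $C^1\cap W^{2,2}$, of smooth surfaces with $H>0$. These are obtained from the mean curvature flow, see \cite[Sec.~2]{HI08}.

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume $\ep<\pi$. Let first $N=\R^3$, and fix $z_0<0$ with $2\pi|z_0|<\ep$. The function
\[
J=\tanh z+\delta(1-z\tanh z)
\]
is a Jacobi field of the catenoid, generated by a translation and a dilation. For small $\delta>0$ we have $J(z_0)<0<J(0)$, and $J(z_1)<0$ for large $z_1$. Hence the catenoidal part of $\Sigma=\Sigma(z_0,z_1)$ is strictly unstable, and a small outward variation of it decreases area. Consequently there is a smooth bounded open set $\Omega'$ which contains $\Sigma$ and its interior and satisfies $|\partial\Omega'|<|\Sigma|$. By \eqref{Wcat} and approximation we find a smooth embedded sphere $M_0=\partial\Omega_0$ with
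\begin{equation}\label{notmin}
H>0,\qquad\W(M_0)<6\pi+\ep,\qquad\bar\Omega_0\subset\Omega',\qquad|\partial\Omega'|<|M_0| .
\end{equation}
These conditions are scale invariant in $\R^3$ and open. So a sufficiently small homothetic copy of $(\Omega_0,\Omega')$ at the centre of the Poincar\'e ball satisfies \eqref{notmin} in $\Hy^3$.

By Lemmas \ref{energy} and \ref{mono}, the flow of $M_0$ stays embedded and has $\int K_-\le3\pi$. Suppose it left every compact set. By Lemma \ref{refl}, the normals $\nu$ would form a smooth unit vector field on $N\setminus\Omega_0$ with divergence $H>0$. Then
\[
|\partial\Omega'|-|M_0|\ge\int_{\Omega'\setminus\Omega_0}H>0,
\]
contradicting \eqref{notmin}. So the flow stays in a compact set and $T^*<\infty$. The statement about $\min H$ follows from Lemma \ref{ext} below, which is independent of this section.
\end{proof}

\begin{rem}\label{nonstar}
The same surfaces give non-starshaped examples in $\R^3$ with $H>0$ and $\W$ arbitrarily close to $4\pi$. For $z_0>0$, the surface $\Sigma(z_0,z_1)$ is a round sphere on which a disc has been replaced by a bump. The bump ends in a cap of angular radius $\alpha$, where $\cos\alpha=\tanh z_0$. It adds less than $\pi\alpha^2$ to the energy, and its relative size tends to zero as $z_1\to\infty$. We can therefore put a second such bump on this cap, with axis turned by $\alpha/2$, and continue. For $\alpha=2\pi/j$, the axis of bump number $j+1$ is opposite to that of the first, and the total added energy is $O(1/j)$.

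Suppose the result is starshaped about $q$. Average $\langle x-q,\nu\rangle\ge0$ over the circle $z=z_1$ of any one of the bumps. In the coordinates of that bump this gives $z(q)\ge z_1-\coth z_1$, which exceeds $z_0$ if $z_1$ is large. Hence $\langle y-q,e\rangle>0$ for all $y$ near its cap, where $e=-\partial_z$ is its outward axis. For $y$ on the last cap, the inequalities for the first and the last bump contradict each other. They are strict, so they survive the smoothing.
\end{rem}

\section{The stability estimate}\label{st}

We begin with an isoperimetric inequality. In $\R^3$ it is the isoperimetric inequality of $\Sp^2$ applied to the Gauss map, as in \cite{BC76}. In $\Hy^3$ we work in the unit tangent bundle instead.

\begin{lemma}\label{iso}
Let $E$ be a compact domain with smooth boundary in an oriented surface immersed in $N$. Let $e$ be a unit tangent of $\partial E$ and put
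\[
\mu=-\int_EK,\qquad L=\int_{\partial E}\sqrt{|Ae|^2+|K_N|}.
\]
If $0\le\mu\le2\pi$, then $L^2\ge\mu(4\pi-\mu)$.
\end{lemma}

\begin{proof}
We may assume $L<2\pi$. The function
\[
a(L)=2\pi-\sqrt{4\pi^2-L^2}
\]
is increasing and convex with $a(0)=0$, hence superadditive. We must show $\mu\le a(L)$.

Let $UN$ be the unit tangent bundle of $N$. The plane bundle $\nu^\perp$ over $UN$ inherits a connection from $N$. Its curvature form $\omega$ is closed, and along a map $(s,t)\mapsto(x,\nu)\in UN$ it is given by
\[
\omega(\partial_s,\partial_t)=\langle\bar\nabla_s\nu\times\bar\nabla_t\nu,\nu\rangle+K_N\langle x_s\times x_t,\nu\rangle .
\]
On a fibre, $\omega$ is the area form. Since $UN$ retracts onto a fibre, the periods of $\omega$ lie in $4\pi\mathbb Z$. On the lift of $E$ by its normal, $\omega$ is $K$ times the area form.

\emph{Claim.} Let $(x(s),\nu(s))$ be a closed curve in $UN$ with
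\[
L_*=\int\sqrt{|\bar\nabla_s\nu|^2+|K_N||x_s|^2}\,ds<2\pi.
\]
Then it bounds a $2$-chain over which $|\int\omega|\le a(L_*)$.

Granting this, we close up the lift of $E$ by one such chain for each boundary component. Superadditivity gives $\mu=\operatorname{dist}(\mu,4\pi\mathbb Z)\le a(L)$, as required.

For a curve in a fibre, the claim is the spherical isoperimetric inequality. If the curve is not simple, one approximates it by polygons, splits these into simple loops and uses superadditivity. In general put
\[
L_1=\int|\bar\nabla_s\nu|,\qquad L_2=|K_N|\int|x_s|,
\]
so that $L_1^2+L_2^2\le L_*^2$. Join $o=x(0)$ to $x(s)$ by the geodesic $x(s,t)$, $0\le t\le1$, and extend $\nu$ by parallel transport along these geodesics. This is a homotopy to a closed curve in the fibre over $o$, whose length we call $L_0$.

We first show
\begin{equation}\label{cone}
B:=|K_N|\iint|x_s\times x_t|\le\frac{L_2^2}{4\pi}.
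\end{equation}
Only $K_N=-1$ needs proof. Let $r$ be the distance from $o$ along the curve $x$. As a function of arclength it vanishes at $0$ and at $L_2$. By Wirtinger's inequality,
\[
B=\int\tanh\tfrac r2\,\sqrt{1-r'^2}\le\frac12\int\Big(\frac{\pi}{2L_2}r^2+\frac{L_2}{2\pi}(1-r'^2)\Big)\le\frac{L_2^2}{4\pi}.
\]

Next put
\[
b_1=|K_N|\iint|(x_s\times x_t)\times\nu|,\qquad b_2=|K_N|\iint|\langle x_s\times x_t,\nu\rangle| .
\]
Then $b_1^2+b_2^2\le B^2$. Since $\bar\nabla_t\nu=0$, the integral of $\omega$ over the homotopy is at most $b_2$ in absolute value. Moreover $\bar\nabla_t\bar\nabla_s\nu=\bar R(x_t,x_s)\nu$ has norm $|K_N||(x_s\times x_t)\times\nu|$, so $L_0\le L_1+b_1$. Let $d=\sqrt{4\pi^2-L_*^2}>0$. The triangle inequality in $\R^2$ and \eqref{cone} give
\[
\sqrt{L_0^2+(d+b_2)^2}\le\sqrt{L_1^2+d^2}+B\le\sqrt{4\pi^2-L_2^2}+\frac{L_2^2}{4\pi}\le2\pi .
\]
Thus $L_0<2\pi$ and $a(L_0)+b_2\le2\pi-d=a(L_*)$. This proves the claim.
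\end{proof}

\begin{thm}\label{stab}
For every $\delta>0$ there are $\ep>0$ and $c$, depending only on $\delta$, with the following property. If $M$ is a closed oriented surface immersed in $N$ with $\int_MK_-\le2\pi-\delta$, then
\begin{equation}\label{stabineq}
\int_M\|A\|^2\ph^2\le(1-\ep)\int_M|\nabla\ph|^2+c\int_MH^2\ph^2\qquad\forall\ph\in W^{1,2}(M).
\end{equation}
\end{thm}

\begin{proof}
By density we may assume that $\ph$ is a positive Morse function. Put $\kappa=\max_i|\kappa_i|$ and $\rho=\kappa^2+|K_N|$. Since $\kappa_i^2=H\kappa_i-\kappa_1\kappa_2$,
\begin{equation}\label{rho}
\rho\le-K+|H|\kappa .
\end{equation}

Fix $\theta>1$ with $\theta(2\pi-\delta)<2\pi$. For $0\le\mu\le2\pi-\delta$ define
\[
I(\mu)=\mu(4\pi-\theta\mu),\qquad\Psi(\mu)=\frac{\theta I(\mu)}{2\pi-\theta\mu},\qquad\psi(\mu)=\frac{\theta\sqrt{I(\mu)}}{2\pi-\theta\mu}.
\]
For $\mu\le0$ put $\Psi=2\theta\mu$ and $\psi=0$. Then $\psi$ is bounded, $\Psi$ is of class $C^1$, and
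\[
\Psi'=2\theta+\psi^2 .
\]

For $t>0$ let $E_t=\{\ph\ge t\}$ and $\mu(t)=-\int_{E_t}K\le2\pi-\delta$. By the coarea formula $\mu$ is absolutely continuous, with $\mu'=\int_{\partial E_t}K/|\nabla\ph|$ for almost every $t$. Let $t$ be a regular value. Lemma \ref{iso} gives $\int_{\partial E_t}\sqrt\rho\ge\sqrt{I(\mu)}$ if $\mu(t)>0$. Whatever the sign of $\mu(t)$, it follows that
\[
\psi(\mu)\int_{\partial E_t}\sqrt\rho\ge\Psi(\mu).
\]
Now integrate the elementary inequality
\[
|\nabla\ph|\ge2t\psi(\mu)\sqrt\rho-t^2\psi(\mu)^2\frac{\rho}{|\nabla\ph|}
\]
over $\partial E_t$ and use \eqref{rho}:
\begin{align*}
\int_{\partial E_t}|\nabla\ph|&\ge2t\Psi(\mu)+t^2\psi(\mu)^2\mu'-c\,t^2\int_{\partial E_t}\frac{|H|\kappa}{|\nabla\ph|}\\
&=\big(t^2\Psi(\mu)\big)'-2\theta t^2\mu'-c\,t^2\int_{\partial E_t}\frac{|H|\kappa}{|\nabla\ph|}.
\end{align*}
The function $t^2\Psi(\mu(t))$ vanishes at $t=0$ and for large $t$. Integration in $t$ therefore yields
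\[
\int|\nabla\ph|^2\ge-2\theta\int K\ph^2-c\int|H|\kappa\ph^2\ge2\theta\int\kappa^2\ph^2-c\int|H|\kappa\ph^2 ,
\]
where we used \eqref{rho} again. By Young's inequality,
\[
(1+\theta)\int\kappa^2\ph^2\le\int|\nabla\ph|^2+c\int H^2\ph^2.
\]
Since $\|A\|^2\le2\kappa^2$, this is \eqref{stabineq} with $1-\ep=2/(1+\theta)$.
\end{proof}

\section{The curvature estimates}\label{cur}

\begin{lemma}\label{compact}
Consider closed oriented surfaces immersed in a fixed compact subset of $N$, with $|H|\le\Lambda$ and $\int K_-\le3\pi$. There is $r>0$ such that around each of its points, each such surface is a graph over the Euclidean disc of radius $r$ in the tangent plane, with gradient at most $1$ and uniformly bounded $W^{2,q}$ norm for every $q<\infty$. In particular $\int_M\|A\|^4\le c|M|$.
\end{lemma}

\begin{proof}
In Euclidean terms, let $r(M)$ be the largest number such that the normals at any two points of intrinsic distance at most $r(M)$ differ by at most $\frac12$. Around every point, $M$ is then a graph over a disc of radius $r(M)/2$, with gradient at most $1$. By Lemma \ref{local}(i) it suffices to bound $r(M)$ from below.

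Suppose $r(M_j)\to0$. Choose two points of distance at most $r(M_j)$ whose normals differ by exactly $\frac12$, and dilate by $r(M_j)^{-1}$ about one of them. The rescaled ambient metrics converge smoothly to a flat one, and the rescaled mean curvatures tend to zero uniformly. By Lemma \ref{local}(i), a subsequence of the pointed immersions converges locally, in $C^1$ and weakly in $W^{2,2}$, to a complete oriented minimal surface $\Sigma$ in $\R^3$. It is not flat, because its normal is not constant. From
\[
K_-\ge-\kappa_1\kappa_2=\tfrac12(\|A\|^2-H^2)
\]
and lower semicontinuity we get $\int_\Sigma|K|=\frac12\int_\Sigma\|A\|^2\le3\pi$. But the total curvature of a complete oriented minimal surface in $\R^3$, if finite, is a multiple of $4\pi$ \cite[Thm.~9.2]{Os}. This is a contradiction.
\end{proof}

\begin{lemma}\label{ext}
Suppose that a solution of \eqref{flow} on $[0,T)$, $T<\infty$, stays in a compact set and satisfies $\int K_-\le3\pi$ for $t$ close to $T$. If $\inf H>0$, then it extends beyond $T$.
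\end{lemma}

\begin{proof}
By \eqref{Hmax}, Lemma \ref{compact} applies to $M_t$. The speed is bounded and the local graphs are uniformly bounded in $C^{1,\alpha}$. By interpolation, each of them remains a graph with bounded gradient over a smaller disc for a time of uniform length. Lemma \ref{local}(ii) bounds $A$ and all its derivatives up to time $T$. So $M_t$ converges smoothly to an immersion with $H>0$, from which the flow can be restarted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
After shifting time we have $\int K_-\le2\pi-\delta$ on $[0,T)$. By \eqref{Hmax} and Lemmas \ref{energy}, \ref{mono} and \ref{compact},
\begin{equation}\label{apriori}
H\le c,\qquad|M_t|\le c,\qquad\int_{M_t}\|A\|^4\le c .
\end{equation}
By Lemma \ref{ext} it remains to bound $S$.

Let $\ep$ be as in Theorem \ref{stab}. Fix $m\in(1,2]$ and $\eta>0$ with
\begin{equation}\label{choice}
(1+\eta)(1-\ep)<\frac{4m}{(m+1)^2}.
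\end{equation}
Put $\beta=1+\frac1p$. Then $\dot S=pS^\beta(\Delta S+VS)$. Since $p\ge1$, we have $m+1-\beta>0$. For $k\ge\max_{M_0}S$ define
\[
S_k=(S-k)_+,\qquad\ph=S_k^{\frac{m+1}2},\qquad E_k=\{S>k\},\qquad\alpha_k=\sup_{t<T}|E_k|,
\]
and
\[
G_k=\int_0^S(s-k)_+^m\,s^{-\beta}\,ds,\qquad y(t)=\int_{M_t}G_k .
\]
The function $(1-k/s)^\beta$ is increasing for $s>k$, so
\begin{equation}\label{Gk}
G_k\le\frac{S^{-\beta}\ph^2}{m+1-\beta},\qquad G_k\,HS\le c\,H^2\ph^2 .
\end{equation}
We compute
\[
y'=-\frac{4mp}{(m+1)^2}\int|\nabla\ph|^2+p\int VS\,S_k^m+\int G_kHS .
\]
Here $V\le\|A\|^2$, and $S\,S_k^m\le(1+\eta)\ph^2+ck^{m+1}$ on $E_k$. Theorem \ref{stab}, together with \eqref{apriori}, \eqref{choice} and \eqref{Gk}, gives
\begin{equation}\label{y1}
y'\le-c^{-1}\int|\nabla\ph|^2+c\int H^2\ph^2+ck^{m+1}\alpha_k^{1/2}.
\end{equation}

The Sobolev inequality of \cite{MS,HS}, which holds for surfaces in $\R^3$ and $\Hy^3$ with a universal constant, states that $\|\ph\|_{L^2}\le c\int(|\nabla\ph|+H\ph)$. Hence
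\[
\int\ph^2\le c\,\alpha_k\int\big(|\nabla\ph|^2+H^2\ph^2\big).
\]
On $E_k$ we have $H<k^{-1/p}$, and $\alpha_k\le c$. So for $k\ge k_0$, with $k_0$ large,
\[
\int\ph^2\le c\,\alpha_k\int|\nabla\ph|^2,\qquad\int H^2\ph^2\le ck^{-2/p}\int|\nabla\ph|^2 .
\]
After increasing $k_0$, the second term in \eqref{y1} is absorbed by the first. If $\alpha_k=0$ we are done. Otherwise $y\le ck^{-\beta}\int\ph^2$ by \eqref{Gk}, and therefore
\[
y'\le-c^{-1}k^\beta\alpha_k^{-1}y+ck^{m+1}\alpha_k^{1/2}.
\]
Since $y(0)=0$, it follows that $y\le ck^{m+1-\beta}\alpha_k^{3/2}$. For $l>k$ we have $G_k\ge(l-k)^{m+1}l^{-\beta}/(m+1)$ on $E_l$. Thus
\begin{equation}\label{iter}
\alpha_l\le c\,\frac{l^\beta k^{m+1-\beta}}{(l-k)^{m+1}}\,\alpha_k^{3/2}\qquad\forall\,l>k\ge k_0 .
\end{equation}
Taking $k=k_0$ shows that $\alpha_l\to0$ as $l\to\infty$. For the levels $l_i=l(2-2^{-i})$, inequality \eqref{iter} gives $\alpha_{l_{i+1}}\le c\,8^i\alpha_{l_i}^{3/2}$, with $c$ independent of $l$. If $l$ is so large that $\alpha_l$ is sufficiently small, this recursion forces $\alpha_{l_i}\to0$. Hence $S\le2l$.
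\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemmas \ref{energy} and \ref{mono}, the $M_t$ are embedded spheres, and for every $t_0\in(0,T^*)$
\[
\int_{M_t}K_-\le\W(M_{t_0})-4\pi<2\pi\qquad\forall\,t\ge t_0 .
\]
If the flow stayed in a compact set, then $T^*<\infty$ by Lemma \ref{refl}, and Theorem \ref{crit} would contradict maximality. So the second alternative of Lemma \ref{refl} holds. In particular $T^*$ is the maximal time of $\Theta$, which is finite exactly if $K_N=0$ and $p>1$.
\end{proof}

From now on we consider this solution at times close to $T^*$. By \eqref{osc} we may assume $v\le\frac43$ and $u\ge\frac12\Theta$. The ratios $\vt(u)/\vt(\Theta)$ and $\vt'(u)/\vt'(\Theta)$ are bounded above and below. Put
\[
\ell=\frac{\vt(\Theta)}{\vt'(\Theta)},\qquad s=\log\vt(\Theta),\qquad\tilde H=\ell H .
\]
Then $\ell$ is increasing and $\dot s=2^{-p}\ell^{p-1}$. The test functions in the next proof are adapted from \cite{Ge14} and \cite[Sec.~6]{KS}.

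\begin{lemma}\label{scaled}
There holds $c^{-1}\le\tilde H\le c$.
\end{lemma}

\begin{proof}
The function $\zeta=\bar u-\frac12\vt(u)$ lies between $\frac14\vt(u)$ and $\frac12\vt(u)$. By \eqref{evu}, $|\nabla u|\le1$ and $\vt''\ge0$,
\[
\Lc\zeta\ge\Phi'\|A\|^2\zeta+\vt'\Big(\frac{\vt'}{2\vt}\Phi'-2pS\Big).
\]
The quotient $f=\ell^{-p}\vt(\Theta)S/\zeta$ is comparable to $\tilde H^{-p}$. At a spatial maximum of $f$ the gradient terms in $\Lc\log f$ cancel, and \eqref{evH} gives
\[
\partial_t\log f\le\ell^{p-1}\big(2^{-p}+c\tilde H^{-p}-c^{-1}\tilde H^{-p-1}\big).
\]
This is negative if $\tilde H$ is small, so $f$ is bounded. The lower bound follows.

For $K_N=-1$ the upper bound is \eqref{Hmax}. For $K_N=0$ the function $f=p\log\tilde H+4pu/\Theta$ satisfies, by \eqref{evH} and \eqref{evu},
\[
\Lc f\le\dot s\Big(p-\frac{4pu}\Theta+c\tilde H^{-p}\Big).
\]
This is negative if $\tilde H$ is large, so $f$ is bounded above.
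\end{proof}

\section{The Euclidean case}\label{ec}

We prove Theorem \ref{main}(ii). Here $s=\log\Theta$, and we regard $\tilde u=u/\Theta-1$ as a function of $(s,\xi)$. By \eqref{osc}, $|\tilde u|+|D\tilde u|\le ce^{-s}$. The flow is invariant under $(t,x)\mapsto(\lambda^{1-p}t,\lambda x)$. Hence Lemmas \ref{scaled} and \ref{local} bound all derivatives of $\tilde u$, and by interpolation they tend to zero. From \eqref{graph} we obtain
\begin{equation}\label{lin}
\partial_s\tilde u=\frac p2\Delta_{\Sp^2}\tilde u+(p-1)\tilde u+\mathcal N,\qquad\|\mathcal N\|_{C^0}\le c\|\tilde u\|_{C^2}^2 .
\end{equation}
Since $0$ solves the same nonlinear equation, $\tilde u$ also solves a homogeneous, linear, uniformly parabolic equation whose coefficients are bounded with all derivatives. Therefore
\begin{equation}\label{smoothing}
\|\tilde u(s)\|_{C^k}\le c_k\sup_{[s-1,s]}\|\tilde u\|_{L^2}.
\end{equation}

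The linear operator in \eqref{lin} has the eigenvalue $p-1\ge0$ on constants and $-1$ on linear functions. Its other eigenvalues are at most $-(2p+1)$. Suppose that $\|\tilde u\|_{L^2}\le ce^{-\gamma s}$ for some $\gamma\ge1$ with $2\gamma\ne2p+1$. Then $\mathcal N=O(e^{-2\gamma s})$ by \eqref{smoothing}. We apply variation of constants, integrating from $s=\infty$ on the first two eigenspaces and forward in time on their complement. This gives $Q\in\R^3$ with
\begin{equation}\label{exp}
\tilde u=e^{-s}\langle Q,\xi\rangle+O\big(e^{-\min(2\gamma,\,2p+1)s}\big).
\end{equation}
The estimate holds first in $L^2$, and then uniformly by parabolic regularity.

With $\gamma=1$, \eqref{exp} says that $u=\Theta+\langle Q,\xi\rangle+O(\Theta^{-1})$. Move the origin to $Q$. All the estimates above remain valid, and now we may take $\gamma=2$. Whenever $\gamma>1$, the first term in \eqref{exp} must vanish, so $\gamma$ can be replaced by $\min(2\gamma,2p+1)$. We iterate this, lowering $\gamma$ slightly if $2\gamma=2p+1$. After finitely many steps $\gamma=2p+1$. By \eqref{smoothing}, $\|u-\Theta\|_{C^k}\le c_k\Theta^{-2p}$. \qed

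\section{The hyperbolic case}\label{hc}

We prove Theorem \ref{main}(iii). Now $\Theta=2^{-p}t+O(1)$, and we put $\lambda=e^\Theta$. By \eqref{graph}, the flow equation has the form
\begin{equation}\label{G}
\partial_tu=G\big(\coth u,\ \vt^{-2}Du\otimes Du,\ \vt^{-2}D^2u\big),
\end{equation}
where $G$ is smooth wherever $H>0$, and $G(1,0,0)=2^{-p}$.

A region of unit size in $M_t$ corresponds to a disc of radius comparable to $\lambda^{-1}$ in $\Sp^2$. So \eqref{osc} and Lemmas \ref{scaled} and \ref{local} bound all derivatives of $u-\Theta$ with respect to $\lambda^{-1}D$ and $\partial_t$. We call these the scaled derivatives. In particular $|D^3u|\le c\lambda^3$, and interpolation with $|Du|\le c$ gives $|D^2u|\le c\lambda^{3/2}$. The linearization of \eqref{G} at $u$ is therefore
\begin{equation}\label{linH}
\partial_t\zeta=\lambda^{-2}a^{ij}\zeta_{ij}+\lambda^{-1}b^i\zeta_i+b_0\zeta,\qquad|b_0|\le c\lambda^{-1/2}.
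\end{equation}
Here $(a^{ij})$ is uniformly elliptic, and the coefficients are bounded together with their scaled derivatives.

Call a function \emph{tame} if it and each of its scaled derivatives grow at most polynomially in $t$. We claim that $\zeta=Z_1\cdots Z_ku$ is tame for all Killing fields $Z_1,\dots,Z_k$ of $\Sp^2$. For $k=0$ this was just shown. Equation \eqref{G} is invariant under rotations. Differentiating with respect to $k$ rotation parameters, we see that $\zeta$ solves \eqref{linH} with a source term. The source is a polynomial, with tame coefficients, in functions $Z_{i_1}\cdots Z_{i_j}u$, $j<k$, and their scaled derivatives of order at most two. By induction it is tame. Since $\lambda^{-1/2}$ is integrable in time, the maximum principle shows that $\zeta$ grows at most polynomially. Schauder estimates on cylinders of unit scaled size then show that $\zeta$ is tame.

Killing fields span the tangent spaces of $\Sp^2$. Hence every norm $\|u\|_{C^k(\Sp^2)}$ grows at most polynomially, and \eqref{G} gives
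\[
\|\partial_tu-2^{-p}\|_{C^k}\le c_k(1+t)^{n_k}\lambda^{-2}
\]
for some $n_k\in\mathbb N$. The right side is integrable, so $u-2^{-p}t$ is bounded in every $C^k$ and converges to some $u_\infty\in C^\infty(\Sp^2)$. Inserting these bounds into \eqref{G} once more removes the polynomial factor. As $\lambda^{-2}\le ce^{-2^{1-p}t}$, integration from $t$ to $\infty$ gives the asserted rate for $u$. Finally, \eqref{graph} gives $|\kappa_i-1|\le c\lambda^{-2}$. \qed

\begin{thebibliography}{99}

\bibitem{BC76} J.~L. Barbosa and M. do Carmo, \emph{On the size of a stable minimal surface in $\R^3$}, Amer. J. Math. \textbf{98} (1976), 515--528.

\bibitem{BC80} J.~L. Barbosa and M. do Carmo, \emph{Stability of minimal surfaces and eigenvalues of the Laplacian}, Math. Z. \textbf{173} (1980), 13--28.

\bibitem{BEM} T. Bourni, J.~M. Espinar and A. Mishra, \emph{Aleksandrov reflection for geometric flows in hyperbolic spaces}, arXiv:2602.12186.

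\bibitem{CG} B. Chow and R. Gulliver, \emph{Aleksandrov reflection and geometric evolution of hypersurfaces}, Comm. Anal. Geom. \textbf{9} (2001), 261--280.

\bibitem{Ge90} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{Ge11} C. Gerhardt, \emph{Inverse curvature flows in hyperbolic space}, J. Differential Geom. \textbf{89} (2011), 487--527.

\bibitem{Ge14} C. Gerhardt, \emph{Non-scale-invariant inverse curvature flows in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 471--489.

\bibitem{Ger} R. Geroch, \emph{Energy extraction}, Ann. New York Acad. Sci. \textbf{224} (1973), 108--117.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Ha23} B. Harvie, \emph{Inverse mean curvature flow of rotationally symmetric hypersurfaces}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

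\bibitem{Ha24} B. Harvie, \emph{On weak inverse mean curvature flow and Minkowski-type inequalities in hyperbolic space}, arXiv:2404.08410.

\bibitem{HS} D. Hoffman and J. Spruck, \emph{Sobolev and isoperimetric inequalities for Riemannian submanifolds}, Comm. Pure Appl. Math. \textbf{27} (1974), 715--727.

\bibitem{HI01} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{HI08} G. Huisken and T. Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. \textbf{80} (2008), 433--451.

\bibitem{HW} P.-K. Hung and M.-T. Wang, \emph{Inverse mean curvature flows in the hyperbolic 3-space revisited}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 119--126.

\bibitem{KS} H. Kr\"oner and J. Scheuer, \emph{Expansion of pinched hypersurfaces of the Euclidean and hyperbolic space by high powers of curvature}, arXiv:1703.07087.

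\bibitem{KuS} E. Kuwert and R. Sch\"atzle, \emph{Removability of point singularities of Willmore surfaces}, Ann. of Math. \textbf{160} (2004), 315--357.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem{MN} F.~C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. \textbf{179} (2014), 683--782.

\bibitem{MS} J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Os} R. Osserman, \emph{A survey of minimal surfaces}, 2nd ed., Dover, 1986.

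\bibitem{Sch} J. Scheuer, \emph{Non-scale-invariant inverse curvature flows in hyperbolic space}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 91--123.

\bibitem{Ur} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\end{thebibliography}

\end{document}
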